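\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\bfe}{\mathbf e}

\begin{document}

\title{N\'eel Order in Asymmetric Hubbard Models\\ at Arbitrarily Weak Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove N\'eel long-range order for the half-filled asymmetric Hubbard model in dimension $d\ge2$ at every repulsion $U>0$, provided one of the two species is heavy enough. Earlier proofs required either large $U$ or infinitely heavy particles. If the hopping amplitude of the light species is $1$ and $U$ is bounded, it suffices that the hopping amplitude of the heavy species and the temperature be at most a constant times $U^2$. Up to a logarithm (its square if $d=2$), this is the exact range in which the heavy species is almost perfectly ordered. The order survives every translation-invariant, exponentially decaying perturbation of this size. With a $U$-dependent threshold, it also survives any uniform magnetic flux. We use no expansion in $U$ or $1/U$ and no reflection positivity. Instead we bound the energy of a static configuration from both sides by that of an explicit Ising ferromagnet, and we remove Peierls contours by rotating the system, slowly in space, into an auxiliary copy of itself.
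\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Scope of the paper}

This paper concerns antiferromagnetic order in the half-filled Hubbard model with spin-dependent hopping, outside the strong-coupling regime. Let $t_-$ and $t_+$ be the hopping amplitudes of the light and the heavy species, and let $U>0$ be the on-site repulsion.

Two kinds of theorems are available. For $t_+=0$, the Falicov-Kimball model, Kennedy and Lieb \cite{KL} proved order at low temperature for every $U$ and $d\ge2$. Their argument uses the fact that the heavy particles are classical. For $t_+\neq0$, Datta, Fern\'andez and Fr\"ohlich \cite{DFF} proved order when $|t_+|\ll t_-\ll U$, together with its stability under general quantum perturbations. They combined unitary conjugations \cite{DFFR} with quantum Pirogov-Sinai theory \cite{BKU,DFF1}; see also \cite{KU,MM}. At the symmetric point $t_+=t_-$, order in the ground state was recently proved by Mishra and Senthilkumar \cite{MS}, using \cite{Ch} for $d=2$, again for large $U$. We know of no result on order in which both species move and $U$ is small, or comparable to $t_-$.

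We show that the whole line $t_+=0$, $U>0$ lies in the interior of the N\'eel phase, with respect to arbitrary translation-invariant local perturbations, and we estimate the width of this phase as $U\to0$.

The difficulty is one of energy scales. Take $t_-=1$ and $U$ small. Up to logarithms, ordering gains an energy $U^2$ per site, and a domain wall costs an energy $U$ per unit area. Cutting the state of the light fermions along a surface costs an energy of order $1$ per unit area. So the usual step of a Peierls argument, flipping the interior of a contour, costs far more than the contour itself. There is also no classical leading part to expand around, since the largest term is the kinetic energy of a Fermi sea.

Our method has two parts:
\begin{itemize}
\item[(I)] an \emph{effective Ising interaction}, defined for all $U$, which bounds the energy of a static configuration from both sides;
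\item[(II)] a \emph{Peierls argument for the quantum system} that needs only such static bounds as input. The sharp cut is replaced by a gradual exchange with an auxiliary copy of the system. Across a layer of width $w$ this costs only $1/w$ per unit area.
\end{itemize}

The method has limits. It does not reach the $SU(2)$-symmetric model, nor the limit $U\to0$ at a fixed ratio $t_+/t_-$, where the order parameter is expected to be exponentially small. It proves long-range order, but it does not classify the phases or give decay of truncated correlations.

\subsection{Models and results}

Let $\Lambda=(\mathbb Z/N\mathbb Z)^d$ with $d\ge2$ and $N$ even. We write $|x|$ for the sup-distance on the torus and put $\eta_x=(-1)^{x_1+\dots+x_d}$. The operators $c_x$ and $f_x$ annihilate light fermions (spin down, or ``electrons'') and heavy fermions (spin up, or ``ions''). The Hamiltonian is $H=H_0+V$, where
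\begin{equation}\label{H0}
H_0=\sum_{x,y}K_{xy}\,c_x^\dagger c_y+U\sum_x\bigl(c_x^\dagger c_x-\tfrac12\bigr)\bigl(f_x^\dagger f_x-\tfrac12\bigr).
\end{equation}
The matrix $K$ is Hermitian, with $|K_{xy}|=1$ for nearest neighbors and $K_{xy}=0$ otherwise. The model \emph{without flux} has $K_{xy}=-1$ for nearest neighbors.

The perturbation is $V=\sum_YV_Y$. Here $Y$ runs over the connected subsets of $\Lambda$, and $V_Y$ is a self-adjoint even polynomial in the fermion operators at the sites of $Y$. Its size is
\begin{equation}\label{norm}
\lambda=\sum_{Y\ni0}e^{|Y|}\,\|V_Y\|.
\end{equation}
We assume translation invariance in the following sense. For each unit vector $\bfe$ there is an automorphism $\Theta_\bfe$, which maps $c_x,f_x$ to $c_{x+\bfe},f_{x+\bfe}$ up to phases, such that $\Theta_\bfe(H_0)=H_0$ and $\Theta_\bfe(V_Y)=V_{Y+\bfe}$. This allows any uniform magnetic field whose plaquette fluxes are multiples of $2\pi/N$.

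The asymmetric Hubbard model corresponds to
\begin{equation}\label{hop}
V=-t_+\sum_{\langle xy\rangle}(f_x^\dagger f_y+f_y^\dagger f_x),\qquad \lambda=2de^2|t_+|.
\end{equation}
One may add chemical potentials, next-nearest-neighbor hopping, hybridization terms $c_x^\dagger f_y+f_y^\dagger c_x$, and many-body interactions. Neither particle-hole symmetry nor conservation of particle numbers is needed.

We put $u=U/2$ and describe the ions by the commuting staggered spins
\[
s_x=\eta_x(2f_x^\dagger f_x-1)\in\{\pm1\}.
\]
The two checkerboards are $s\equiv+$ and $s\equiv-$. For fixed $s$, the operator $H_0$ is a free-fermion Hamiltonian. Its one-particle matrix and ground-state energy are
\begin{equation}\label{static}
h(s)=K+u\,\eta s,\qquad E(s)=-\tfrac12\tr|h(s)|,
\end{equation}
where $\eta$ and $s$ are regarded as diagonal matrices. The staggered magnetization is
\[
\cM=\frac1{2N^d}\sum_x\eta_x\,(f_x^\dagger f_x-c_x^\dagger c_x).
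\]
We write $\langle\cdot\rangle$ for the Gibbs state of $H$ on Fock space at temperature $T=1/\beta$, and $Z=\Tr e^{-\beta H}$. The case $T=0$ means the limit $T\to0$ at fixed $N$. Our bounds are uniform in this limit, so the proofs assume $T>0$.

\paragraph{(I) Effective interaction.}
Define the nonnegative couplings and the Ising energy
\begin{equation}\label{J}
J_{xy}=\frac{u^2}{\pi}\int_{\mathbb R}\bigl|(i\omega+K+u\eta)^{-1}(x,y)\bigr|^2\,d\omega,
\qquad
\cJ(s)=\sum_{\{x,y\}:\,s_x\ne s_y}J_{xy}.
\end{equation}
\begin{itemize}
\item[(R1)] \emph{For every $U>0$, every $K$ and every configuration $s$,}
\begin{equation}\label{two}
\cJ(s)\;\le\;E(s)-E(+)\;\le\;17\,\cJ(s).
\end{equation}
\end{itemize}
Kennedy and Lieb proved that the checkerboards minimize $E$, with a lower bound in terms of the number of wrong bonds \cite{KL}. The estimate (\ref{two}) gives the size of $E(s)-E(+)$ for every $s$, uniformly in $U$. For large $U$, the nearest-neighbor coupling is asymptotic to the superexchange constant $1/U$ of \cite{DFF}. For small $U$, the couplings extend to distances of order $1/U$.

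\paragraph{(II) Phase diagram at low temperatures.}
For $\delta>0$, we say that the system is \emph{$\delta$-ordered} if
\begin{equation}\label{order}
\langle s_xs_y\rangle\ge1-\delta\quad\text{for all }x,y\in\Lambda,
\qquad\text{and}\qquad
\langle\cM^2\rangle\ge\tfrac1{16}-\delta .
\end{equation}
The following two statements are our main results. Each holds for all sufficiently large $N$ divisible by an integer $\ell$. This integer and the lower bound on $N$ do not depend on $K$, $V$ or $T$.
\begin{itemize}
\item[(R2)] \textbf{All couplings, with or without flux.} \emph{For every $d\ge2$, $U>0$ and $\delta>0$ there is $\varepsilon=\varepsilon(d,U,\delta)>0$ such that the system is $\delta$-ordered whenever $\lambda\le\varepsilon$ and $0\le T\le\varepsilon$.}
\item[(R3)] \textbf{Weak and intermediate coupling, without flux.} \emph{For every $d\ge2$, $U_1<\infty$ and $\delta>0$ there is $\varepsilon=\varepsilon(d,U_1,\delta)>0$ such that the system is $\delta$-ordered whenever}
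\begin{equation}\label{region}
0<U\le U_1,\qquad \lambda\le\varepsilon U^2,\qquad 0\le T\le\varepsilon U^2 .
\end{equation}
\end{itemize}
For small $\delta$, (\ref{order}) is N\'eel long-range order, so translation symmetry is spontaneously broken. For static ions, order at all $U$ is due to \cite{KL}, and its stability under small changes of the chemical potentials to \cite{LM}. To our knowledge the temperature scale $U^2$ is new even for $V=0$. In infinite dimension the transition temperature is of order $U^2\log(1/U)$ \cite{vDV}.

The analysis of \cite[Section 5.2]{DFF} covers $U\ge U_1$, for some large $U_1$, and all sufficiently small $t_+/t_-$. Together with (R3), it shows that the asymmetric Hubbard model is N\'eel ordered at low temperature throughout the region
\[
|t_+|\le\varepsilon\,t_-,\qquad U\ge C\sqrt{|t_+|\,t_-}\,,
\]
with $\varepsilon$ and $C$ depending only on $d$.

The power $U^2$ in (R3) cannot be improved.
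\begin{itemize}
\item[(R4)] \emph{There are $\delta_0>0$ and $C<\infty$, depending only on $d$, with the following property. Consider the model (\ref{hop}) without flux, with $0<U\le1$. If it is $\delta_0$-ordered on arbitrarily large tori, then}
\[
|t_+|+T\le C\,U^2\log(2/U)\quad(d\ge3),\qquad |t_+|+T\le C\,U^2\log^2(2/U)\quad(d=2).
\]
\end{itemize}

We prove (R1) in Section \ref{eff}. Sections \ref{exch} and \ref{low} establish a general stability criterion, and (R2)--(R4) are proved in Section \ref{diagram}.

\section{The effective interaction}\label{eff}

\subsection{Foreword}

The argument of \cite{KL} rests on the anticommutation relation $\eta K=-K\eta$ and on concavity. We use the same relation to write the fermion determinant, at each imaginary frequency, as a principal minor of a unitary matrix. The energy of a configuration is then governed by the matrix elements that connect its $+$ sites to its $-$ sites.

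\subsection{Notation and preliminary results}

Let $P$ and $Q=1-P$ be the projections of $\ell^2(\Lambda)$ onto the sites where $s_x=+1$ and $s_x=-1$. We write $\|\cdot\|_p$ for the Schatten norms. For real $\omega\ne0$ put
\[
D=\eta(i\omega+K),\qquad G=(D+u)^{-1},\qquad R=(\omega^2+K^2+u^2)^{-1}.
\]
Then $D^*=-D$ and $D^*D=\omega^2+K^2$. Hence $G=(u-D)R$ and $G^*G=GG^*=R$, and
\[
W=(D-u)G=1-2uG
\]
is unitary. The matrix $R$ connects only sites on the same sublattice, and $KR$ only sites on different ones. Therefore
\begin{equation}\label{Gxy}
|G(x,y)|^2=(u^2+\omega^2)|R(x,y)|^2+|(KR)(x,y)|^2 .
\end{equation}
This is the integrand in (\ref{J}), since $D+u=\eta(i\omega+K+u\eta)$. In particular $J_{xy}=J_{yx}$. With
\[
\phi(\omega)=\|PWQ\|_2^2=4u^2\|PGQ\|_2^2
\]
we have
\begin{equation}\label{Jphi}
\cJ(s)=\frac1{4\pi}\int\phi(\omega)\,d\omega .
\end{equation}
By (\ref{Gxy}), $\|PGQ\|_2=\|QGP\|_2$. Since $[G,Q]=-G\eta[K,Q]G$, it follows that
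\begin{equation}\label{phi}
\phi(\omega)=2u^2\|[G,Q]\|_2^2=2u^2\,\bigl\|R^{1/2}[K,Q]R^{1/2}\bigr\|_2^2 .
\end{equation}
Writing the last norm in an eigenbasis of $K$, we see that $\phi$ varies by at most a factor $4$ on $[-u,u]$.

\subsection{Proof of (R1)}

We have $D+us=\eta(i\omega+h(s))=P(D+u)+Q(D-u)$. Thus
\[
\Xi:=(D+us)G=P+QW
\]
is block triangular, with diagonal blocks $P$ and $QWQ$. Put $A=QW^*PWQ\ge0$. On the range of $Q$, unitarity gives $(QWQ)^*(QWQ)=1-A$. Hence
\begin{equation}\label{det}
\frac{\det(\omega^2+h(s)^2)}{\det(\omega^2+h(+)^2)}=|\det\Xi|^2=\det(1-A)\le1,\qquad \tr A=\phi(\omega).
\end{equation}
For real $p,q$ one has $\int\log\frac{\omega^2+p^2}{\omega^2+q^2}\,d\omega=2\pi(|p|-|q|)$. Therefore
\[
E(s)-E(+)=-\frac1{4\pi}\int\log\det(1-A)\,d\omega .
\]
The inequality $-\log(1-x)\ge x$ and (\ref{Jphi}) give the lower bound in (\ref{two}).

For the upper bound, note that $\Xi^{-1}=1+2uQ(D+us)^{-1}$ has norm at most $1+2u/|\omega|$, and that $\Xi$ agrees with $QWQ$ on the range of $Q$. Thus $1-A\ge(1+2u/|\omega|)^{-2}$. For $0\le x<1$ one has $-\log(1-x)\le x\,[1-\log(1-x)]$, so
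\[
-\log\det(1-A)\le\bigl[1+2\log(1+2u/|\omega|)\bigr]\,\phi(\omega).
\]
For $|\omega|\ge u$ the logarithm is at most $\log3$. On $[-u,u]$ its mean is $3\log3-2\log2<2$, and $\phi$ varies by at most a factor $4$. The integral of the right side is therefore at most $17\int\phi$. \qed

\subsection{Perimeter bounds}

Let $|\partial s|$ be the number of nearest-neighbor bonds with $s_x\ne s_y$.

\begin{lemma}\label{perim}
For every $s$,
\[
\frac{u^2}{2(u^2+4d^2)^{3/2}}\,|\partial s|\;\le\;\cJ(s)\;\le\;2u\,|\partial s| .
\]
\end{lemma}

\begin{proof}
We have $\|[K,Q]\|_2^2=2|\partial s|$ and $R\ge(\omega^2+u^2+4d^2)^{-1}$. Inserting this in (\ref{phi}) and (\ref{Jphi}) gives the lower bound. The rank of $PGQ=P[G,Q]$ is at most that of $[K,Q]$, hence at most $2|\partial s|$. Also $\|G\|^2\le(\omega^2+u^2)^{-1}$. Thus $\phi(\omega)\le8u^2|\partial s|/(\omega^2+u^2)$, which gives the upper bound.
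\end{proof}

\section{The exchange technique}\label{exch}

\subsection{Foreword}

Two copies of a free-fermion Hamiltonian are invariant under rotations that mix the copies. A rotation by $\pi/2$ exchanges them. If the angle varies slowly from $0$ to $\pi/2$ across a layer, the copies are exchanged on one side of the layer and left alone on the other. The cost is quadratic in the gradient of the angle. This is the mechanism of the IMS localization formula and of localization in Fock space \cite{DG,Lew}.

For $H_0$ the same operation works if the two copies have the same ion configuration within the layer. No spectral gap is needed, and the state elsewhere can be arbitrary.

\subsection{The exchange lemma}

Add a second set of fermions $c'_x,f'_x$, anticommuting with the first. Let $H_0'$, $V_Y'$ and $s'_x$ be the corresponding operators. Let $M$ and $O$ be disjoint subsets of $\Lambda$. Let $\theta:\Lambda\to[0,\pi/2]$ equal $\pi/2$ on $O$ and vanish outside $M\cup O$. Define an automorphism $\cR$ of the doubled system by
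\[
\cR(c_x)=\cos\theta_x\,c_x+\sin\theta_x\,c'_x,\qquad
\cR(c'_x)=-\sin\theta_x\,c_x+\cos\theta_x\,c'_x .
\]
For the ions, put $\cR(f_x)=f'_x$ and $\cR(f'_x)=-f_x$ if $x\in O$, and leave the other operators unchanged. We call the map $\Omega\mapsto\Omega\circ\cR$ on states the \emph{exchange of $O$ across $M$}.

\begin{lemma}\label{swap}
Let $\Omega$ be a state of the doubled system such that:
\begin{itemize}
\item[\rm(E1)] for each $x\in M$ there is a sign $\tau_x$ with $s_x=s'_x=\tau_x$ with probability one;
\item[\rm(E2)] $\Omega(c_x^\dagger c'_y)=0$ whenever $x,y$ are nearest neighbors with $\theta_x\ne\theta_y$.
\end{itemize}
Then the exchange changes the expectation of $H_0+H_0'$ by at most $\sum_{\langle xy\rangle}(\theta_x-\theta_y)^2$.
\end{lemma}

\begin{proof}
For $x\notin M$, the sum of the two interaction terms at $x$ is invariant under $\cR$. For $x\in M$, the spins are not affected by $\cR$, and (E1) lets us replace this sum by $u\eta_x\tau_x(c_x^\dagger c_x+c_x'^\dagger c_x'-1)$, which is invariant too. For the hopping terms,
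\begin{align*}
\cR(c_x^\dagger c_y+c_x'^\dagger c_y')={}&\cos(\theta_x-\theta_y)\,(c_x^\dagger c_y+c_x'^\dagger c_y')\\
&+\sin(\theta_y-\theta_x)\,(c_x^\dagger c'_y-c_x'^\dagger c_y).
\end{align*}
The second line has zero expectation by (E2). The hopping operator of one bond in one copy has norm $1$. So each bond contributes at most $2(1-\cos(\theta_x-\theta_y))\le(\theta_x-\theta_y)^2$.
\end{proof}

\section{Low-temperature phases}\label{low}

\subsection{Foreword on quantum Peierls arguments}

Peierls arguments for quantum systems have been based on reflection positivity and exponential localization \cite{FL}, on space-time contours around a classical interaction \cite{BKU,DFF1}, and recently on energy barriers \cite{YL}. Spatial reflection positivity is available for half-filled fermions with flux $\pi$ \cite{Lieb}, but not for the model without flux.

We use coarse-grained contours, as in the theory of Kac potentials \cite{BZ,CP}. Lemma \ref{swap} shows that removing a contour lowers the free energy. H\"older's inequality in imaginary time then turns this into a bound on probabilities. The layer used for the exchange is selected by De Giorgi's averaging device from the calculus of variations.

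\subsection{Summary and hypotheses}

Let $\xi\ge1$ be an integer and let $C_0\ge1$. We say that the \emph{Peierls condition holds at scale $\xi$} if there is an even function $I\ge0$ on $\Lambda$ such that, with
\[
\cI(s)=\sum_{\{x,y\}:\,s_x\ne s_y}I(x-y),
\]
the following hold:
\begin{itemize}
\item[(H1)] $C_0^{-1}\,\cI(s)\le E(s)-E(+)\le C_0\,\cI(s)$ for all $s$;
\item[(H2)] $\sum_z|z|\,I(z)\le C_0/\xi$;
\item[(H3)] $I(z)\ge\xi^{-d-2}$ for $0<|z|\le2\xi$.
\end{itemize}
This condition involves only the static problem.

\paragraph{Stability criterion.}
\emph{For every $d\ge2$, $C_0$ and $\delta>0$ there are $\varepsilon>0$ and an integer $a$ with the following property. Suppose that the Peierls condition holds at scale $\xi$, that $N=La^2\xi$ for an integer $L\ge7$, and that}
\begin{equation}\label{small}
\lambda\le\varepsilon\xi^{-2},\qquad T\le\varepsilon\xi^{-2}.
\end{equation}
\emph{Then $\langle s_xs_y\rangle\ge1-\delta$ for all $x,y\in\Lambda$.}

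\medskip
The proof occupies the rest of this section. Constants $C$ depend only on $d$ and $C_0$. There are four parameters, which will be fixed in this order: a large number $\nu$, a small $\gamma\in(0,1)$, a large multiple $a$ of $4$, and a small $\varepsilon$. We put
\[
\ell=a^2\xi,\qquad w=a\xi,\qquad \kappa=\frac{\ell^{d-1}}{\xi},\qquad g=\frac{\gamma\kappa}{2\cdot3^dC_0},
\]
\[
\vartheta=(4\gamma)^{d/(d-1)}+2a^{-2},\qquad \zeta=\vartheta+a^{-1}+\varepsilon a^2 .
\]
Here $\kappa$ is the energy scale of a wall that crosses a cube of side $\ell$. The number $\zeta$ collects all errors, in units of $\kappa$. Since $d/(d-1)>1$, the ratio $\zeta/\gamma$ can be made as small as we wish. We assume $\vartheta<1/2$. By (\ref{small}),
\begin{equation}\label{vol}
\lambda\ell^d\le\varepsilon a^2\kappa\le\zeta\kappa,\qquad T\ell^d\le\varepsilon a^2\kappa\le\zeta\kappa .
\end{equation}

\subsection{Blocks, labels and contours}

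Partition $\Lambda$ into $L^d$ cubes of side $\ell$, called \emph{blocks}. Two blocks are \emph{adjacent} if they touch, possibly only at a corner. Connectivity of sets of blocks refers to this relation. Let $B^*$ be the cube of side $3\ell$ formed by $B$ and the adjacent blocks. Let $\cI_B(s)$ be the part of $\cI(s)$ that comes from pairs in $B^*$. We call $B$ \emph{good} if $\cI_B(s)\le\gamma\kappa$, and \emph{bad} otherwise.

\begin{lemma}\label{label}
For each good block $B$ there is a unique sign, its \emph{label}, from which $s$ differs on at most $\vartheta\ell^d$ sites of $B^*$. Adjacent good blocks have the same label.
\end{lemma}

\begin{proof}
Divide $B^*$ into cells of side $\xi$, and give each cell a majority sign. By (H3), a cell with $v$ minority sites contributes at least $\xi^{-d-2}v(\xi^d-v)\ge v/(2\xi^2)$ to $\cI_B$. So there are at most $2\xi^2\gamma\kappa\le2a^{-2}\ell^d$ minority sites in all.

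Two cells with a common face and opposite signs contribute at least $\xi^{d-2}/4$. So there are at most $4\gamma(\ell/\xi)^{d-1}$ such pairs of cells. In a cubic grid, a set of $m$ points that contains at most half of the grid has at least $m^{(d-1)/d}$ boundary edges within the grid \cite{BL}. Hence the cells of the less frequent sign contain at most $(4\gamma)^{d/(d-1)}\ell^d$ sites. This proves existence. The other two claims follow from $\vartheta<1/2$, because $B\subset B^*\cap B'^*$ when $B'$ is equal or adjacent to $B$.
\end{proof}

For a set $\Gamma$ of blocks, its \emph{ring} $\partial\Gamma$ consists of the blocks outside $\Gamma$ that are adjacent to $\Gamma$. An \emph{axis} is a closed line of $L$ blocks parallel to a coordinate direction. The next lemma uses the cycle-space argument of \cite{Tim}.

\begin{lemma}\label{top}
Let $\Gamma$ be a connected set of blocks whose ring consists of good blocks. Suppose that $|\Gamma|<L$, or that $\Gamma$ contains an axis in each direction. Then the ring blocks in any one component of the complement of $\Gamma$ all have the same label.
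\end{lemma}

\begin{proof}
Fix a component. In the adjacency graph, mark the edges that join $\Gamma$ to a block of this component with label $+$. A triangle that meets both $\Gamma$ and the component lies in their union, and its vertices in the component have a common label. Hence every triangle has an even number of marked edges.

In each direction some axis has no marked edge. Indeed, it can be chosen inside $\Gamma$ in the second case, and disjoint from $\Gamma$ in the first, since there are $L^{d-1}\ge L$ parallel axes. These axes and the triangles generate all cycles modulo $2$. So every cycle has an even number of marked edges.

If the component had ring blocks of both labels, we could join them by a path in the component and return through $\Gamma$. This cycle would have exactly one marked edge.
\end{proof}

Fix a nonempty connected set $\cC$ of blocks. Let $\mathcal A$ be the union of the $d$ axes through a fixed block of $\cC$. Given $s$, the \emph{closure} $\overline{\cC}$ is obtained from $\cC$ by adding adjacent bad blocks for as long as possible. Define the \emph{contour}
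\[
\Gamma(s)=\overline{\cC}\quad\text{if }|\overline{\cC}|<L,
\qquad
\Gamma(s)=\overline{\cC\cup\mathcal A}\quad\text{otherwise}.
\]
It satisfies the hypotheses of Lemma \ref{top}. Let $n$ be the number of bad blocks in $\Gamma$. Then $|\overline{\cC}|\le|\cC|+n$, and in the second case $|\mathcal A|\le dL\le d\,|\overline{\cC}|$. Hence
\begin{equation}\label{size}
|\Gamma|\le(d+1)(|\cC|+n).
\end{equation}

Let $d_\Gamma(x)$ be the distance from the site $x$ to the union of the blocks of $\Gamma$, and put
\[
X=\{x:d_\Gamma(x)\le2\ell\},\qquad |X|\le5^d\ell^d|\Gamma| .
\]
The restriction $\tau=s|_X$ determines which blocks of $\Gamma\cup\partial\Gamma$ are bad. So every configuration that agrees with $s$ on $X$ has the same contour. The pairs $\alpha=(\Gamma,\tau)$ that occur therefore partition the ion configurations into cylinder sets.

Let $P_\alpha$ be the projection onto $\{s|_X=\tau\}$, so that $\sum_\alpha P_\alpha=1$. Let $Z_\alpha$ be the partition function of $P_\alpha HP_\alpha$ on the range of $P_\alpha$.

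\subsection{Removal of a contour}

The following lemma is the central step.

\begin{lemma}\label{remove}
For every $\alpha=(\Gamma,\tau)$,
\[
Z_\alpha\le Z\exp\bigl\{-\beta\,(2gn-C\zeta\kappa|\Gamma|)\bigr\}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the layers.} If $d_\Gamma(x)>0$, let $\sigma(x)$ be the label that Lemma \ref{top} assigns to the component containing $x$. Two such sites at distance at most $\ell$ lie in equal or adjacent blocks, so they have the same $\sigma$. For an integer $r\in[\ell,5\ell/4]$ put
\[
M=\{r<d_\Gamma\le r+w\},\qquad O=\{d_\Gamma>r+w\}.
\]
Split these sets into $M^\pm$ and $O^\pm$ according to $\sigma$. The sets $M^+\cup O^+$ and $M^-\cup O^-$ are more than $\ell$ apart. Since $w\le\ell/4$, we have $\Lambda\setminus O\subset X$. Also $|M|\le Cw\ell^{d-1}|\Gamma|$.

Fix a unit vector $\bfe$, and define two static configurations:
\[
s^{\rm in}_x=\begin{cases}\tau_x,&x\in M^-,\\ -\tau_{x+\bfe},&x\in M^+-\bfe,\\ -1,&\text{otherwise},\end{cases}
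\qquad
s^{\rm out}_x=\begin{cases}\tau_x,&x\notin O,\\ \sigma(x),&x\in O.\end{cases}
\]
The configuration $s^{\rm out}$ agrees with $\tau$ on $B^*$ for every $B\in\Gamma$. Each pair of sites lies in at most $3^d$ of these cubes. By (H1),
\begin{equation}\label{gain}
E(s^{\rm out})-E(+)\ge C_0^{-1}3^{-d}\gamma\kappa\,n=2gn .
\end{equation}

\emph{Step 2: choice of $r$.} We claim that, for some $r$,
\begin{equation}\label{loss}
E(s^{\rm in})-E(+)\le C\zeta\kappa|\Gamma| .
\end{equation}
Call $x$ a \emph{defect} if $\ell<d_\Gamma(x)\le3\ell/2$ and $\tau_x\ne\sigma(x)$. Such a site is within distance $\ell/2$ of a ring block $B(x)$. This block has label $\sigma(x)$, and $B(x)^*$ contains all sites within distance $\ell/2$ of $x$. Since $|\partial\Gamma|\le3^d|\Gamma|$, Lemma \ref{label} shows that there are at most $3^d\vartheta\ell^d|\Gamma|$ defects.

Let $F^\pm$ be the set of defects in $M^\pm$. Then $s^{\rm in}=+1$ exactly on $F^-\cup(F^+-\bfe)$. Since $I$ is nonnegative and depends only on differences,
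\[
\cI(s^{\rm in})\le\sum_{\pm}\ \sum_{x\in F^\pm,\ y\notin F^\pm}I(x-y).
\]
We sum this over $r$. A pair $(x,y)$, with $x$ a defect, can occur in three ways.
\begin{itemize}
\item[(i)] $|x-y|>\ell/2$. Then $x\in M$ for at most $w\le|x-y|$ values of $r$.
\item[(ii)] $|x-y|\le\ell/2$, $x\in M$ and $y\notin M$. This happens for at most $|d_\Gamma(x)-d_\Gamma(y)|\le|x-y|$ values of $r$.
\item[(iii)] $|x-y|\le\ell/2$ and $x,y\in M$. Then $\tau_y=\sigma(y)=\sigma(x)\ne\tau_x$, so the pair contributes to $\cI_{B(x)}$. This happens for at most $w$ values of $r$.
\end{itemize}
By (H2), and because ring blocks are good,
\[
\sum_r\cI(s^{\rm in})\le3^d|\Gamma|\,\bigl(\vartheta\ell^d\,C_0/\xi+w\gamma\kappa\bigr)
=3^d\,\ell\,\kappa|\Gamma|\,(C_0\vartheta+\gamma/a).
\]
There are more than $\ell/4$ values of $r$. With (H1), this proves (\ref{loss}). We fix such an $r$.

\emph{Step 3: two exchanges and a translation.} Let $\varrho$ be the Gibbs state of $P_\alpha HP_\alpha$ on the range of $P_\alpha$. It is an even state, and
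\begin{equation}\label{Fa}
-T\log Z_\alpha=\varrho(H)-TS(\varrho),
\end{equation}
where $S$ is the von Neumann entropy. Prepare the primed copy with ion configuration $s^{\rm in}$ and with the electrons in a ground state of definite particle number. Its $H_0'$-energy is $E(s^{\rm in})$. Start from the product of these two even states.

Let $\theta^\pm$ equal $\frac{\pi}{2w}(d_\Gamma-r)$ on $M^\pm$, $\frac\pi2$ on $O^\pm$, and $0$ elsewhere. Perform the following operations.
\begin{itemize}
\item[(a)] Exchange $O^-$ across $M^-$, with angle $\theta^-$.
\item[(b)] Translate the primed copy by $\bfe$, using $\Theta_\bfe$. This preserves the expectation of $H_0'$. The new value of $s'_{x+\bfe}$ is minus the old value of $s'_x$.
\item[(c)] Exchange $O^+$ across $M^+$, with angle $\theta^+$.
\end{itemize}
Thus (a) inserts the $-$ components into a $-$ background, (b) turns this background into a $+$ background, and (c) inserts the $+$ components.

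We check the hypotheses of Lemma \ref{swap}. In (a), both copies have configuration $\tau$ on $M^-$, and (E2) holds in any product of even states. Operation (a) does not touch any site within distance $2$ of $M^+\cup O^+$. So after (b), both copies have configuration $\tau$ on $M^+$. A bond with $\theta^+_x\ne\theta^+_y$ has an endpoint in $M^+$. For such a bond, the expectation of $c_x^\dagger c'_y$ after (b) equals, up to a phase, the initial expectation of $c_x^\dagger c'_{y-\bfe}$, which is zero. Hence the lemma applies in (c) too.

The expectation of $H_0+H_0'$ has therefore changed by at most
\[
C|M|/w^2\le C\ell^{d-1}|\Gamma|/w=C\kappa|\Gamma|/a .
\]
At the end, the unprimed copy has ion configuration $s^{\rm out}$ with probability one. It has kept $\tau$ outside $O$, and it has received $-1$ on $O^-$ in (a) and $+1$ on $O^+$ in (c). Its $H_0$-energy is thus at least $E(s^{\rm out})$.

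Let $\tilde\varrho$ be the final state of the primed copy, regarded as a state of the original system. By (\ref{gain}) and (\ref{loss}),
\begin{equation}\label{H0gain}
\begin{split}
\tilde\varrho(H_0)&\le\varrho(H_0)+E(s^{\rm in})-E(s^{\rm out})+C\kappa|\Gamma|/a\\
&\le\varrho(H_0)-2gn+C\zeta\kappa|\Gamma| .
\end{split}
\end{equation}

\emph{Step 4: the perturbation and the entropy.} Put $\tilde O=O^+\cup(O^-+\bfe)$. By construction, the restriction of $\tilde\varrho$ to $\tilde O$ is carried to the restriction of $\varrho$ to $O$ by an isomorphism. This isomorphism translates $O^-+\bfe$ back to $O^-$ and changes the sign of every fermion operator. Since the $V_Y$ are even and translation covariant,
\[
\tilde\varrho(V_Y)=\varrho(V_Y)\quad(Y\subset O^+),\qquad
\tilde\varrho(V_{Y+\bfe})=\varrho(V_Y)\quad(Y\subset O^-).
\]
The two parts of $O$ are not neighbors, and the sets $Y$ are connected. So every other term of $\varrho(V)$ meets $\Lambda\setminus O$. Likewise every other term of $\tilde\varrho(V)$ meets $\Lambda\setminus\tilde O$. Both complements have at most $|X|$ sites. Hence
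\[
|\tilde\varrho(V)-\varrho(V)|\le2\lambda|X| .
\]

The operators at the sites of $O$ generate a full matrix algebra, whose commutant is the matrix algebra of a space of dimension $4^{|\Lambda\setminus O|}$. The same holds for $\tilde O$. By subadditivity and the triangle inequality \cite{AL}, restriction to these algebras changes the entropy by at most $|X|\log4$. The two restrictions have equal entropy, so
\[
S(\tilde\varrho)\ge S(\varrho)-2|X|\log4 .
\]

The variational principle gives $-T\log Z\le\tilde\varrho(H)-TS(\tilde\varrho)$. Combining this with (\ref{Fa}), (\ref{H0gain}) and (\ref{vol}) proves the lemma.
\end{proof}

\subsection{The probability of bad blocks}

Let $\cN$ be the number of bad blocks in $\cC$. It is a function of the spins $s_x$, so it commutes with $H_0$.

\begin{lemma}\label{free}
If $\zeta/\gamma$ is small enough, depending on $d$ and $C_0$, then
\[
\Tr e^{-\beta(H-g\cN)}\le Z\,e^{\beta g|\cC|/4}.
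\]
\end{lemma}

\begin{proof}
The term $V_Y$ commutes with $P_\alpha$ unless $Y$ meets the set $X=X_\alpha$. Let $\Pi_Y$ be the sum of the $P_\alpha$ for which $Y$ meets $X_\alpha$. The operator $V_Y-\sum_\alpha P_\alpha V_YP_\alpha$ is supported on the range of $\Pi_Y$, so it is at least $-2\|V_Y\|\,\Pi_Y$. Sum over $Y$, and use that $\cN\le n_\alpha$ on the range of $P_\alpha$. This gives
\[
H-g\cN\ge\sum_\alpha P_\alpha\bigl(H-gn_\alpha-2\lambda|X_\alpha|\bigr)P_\alpha .
\]
By Lemma \ref{remove} and (\ref{vol}),
\[
\Tr e^{-\beta(H-g\cN)}\le Z\sum_\alpha\exp\bigl\{-\beta(gn_\alpha-C\zeta\kappa|\Gamma|)\bigr\}.
\]
By (\ref{size}),
\[
n_\alpha\ge\frac{n_\alpha}4\ge\frac{|\Gamma|}{4(d+1)}-\frac{|\cC|}4 .
\]
There are at most $C^m$ connected sets of $m$ blocks that contain a given block, and for each there are at most $2^{5^d\ell^dm}$ choices of $\tau$. Since $1\le\ell^d\le\beta\zeta\kappa$, the number of $\alpha$ with $|\Gamma|=m$ is at most $e^{C\beta\zeta\kappa m}$. The sum over $\alpha$ is therefore at most
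\[
e^{\beta g|\cC|/4}\sum_{m\ge1}\exp\Bigl\{-\beta m\Bigl(\frac g{4(d+1)}-C\zeta\kappa\Bigr)\Bigr\}.
\]
If $\zeta/\gamma$ is small, the inner bracket is at least $\zeta\kappa\ge1/\beta$, and the series is less than $1$.
\end{proof}

\begin{lemma}\label{prob}
Assume in addition that $a^2\ge2\cdot4^d\nu$, and that $\varepsilon$ is small enough, depending on $d,C_0,\nu,\gamma,a$. Then in the Gibbs state
\[
\operatorname{Prob}(\text{all blocks of $\cC$ are bad})\le e^{-\nu|\cC|/2}.
\]
\end{lemma}

\begin{proof}
Put $t_0=\nu/g$ and $p=\beta/t_0$. By (\ref{vol}), $p>1$ if $\varepsilon$ is small. The operator $\Phi(t)=e^{tg\cN}e^{-tH}$ satisfies
\[
\Phi'(t)=-\bigl(H-g\cN+\Delta(t)\bigr)\Phi(t),\qquad \Delta(t)=e^{tg\cN}Ve^{-tg\cN}-V .
\]

We first bound $\Delta(t)$ for $0\le t\le t_0$. A connected set $Y$ is covered by a walk with at most $2|Y|$ sites. A piece of this walk with at most $\ell$ sites meets at most $4^d$ of the cubes $B^*$. So $Y$ meets at most $4^d(1+2|Y|/\ell)$ of them. The other terms of $\cN$ commute with $V_Y$. Since $\ell\ge2\cdot4^d\nu$, we get
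\[
\|e^{tg\cN}V_Ye^{-tg\cN}\|\le e^{4^d\nu}e^{|Y|}\|V_Y\| .
\]
Only sets $Y$ that meet $\bigcup_{B\in\cC}B^*$ contribute to $\Delta(t)$. By (\ref{norm}) and (\ref{vol}), for small $\varepsilon$,
\[
\|\Delta(t)\|\le2e^{4^d\nu}\,3^d\lambda\ell^d\,|\cC|\le g|\cC|/4 .
\]

Now $\Phi(t_0)$ is the limit, as $m\to\infty$, of the time-ordered product of the factors
\[
e^{-(t_0/m)(H-g\cN)}\,e^{-(t_0/m)\Delta(jt_0/m)},\qquad j=1,\dots,m .
\]
Apply H\"older's inequality, with exponent $pm$ for the first exponential in each factor and $\infty$ for the second. With Lemma \ref{free} this gives
\[
\|\Phi(t_0)\|_p\le e^{\nu|\cC|/4}\bigl(\Tr e^{-\beta(H-g\cN)}\bigr)^{1/p}\le e^{\nu|\cC|/2}Z^{1/p}.
\]
A second application of H\"older's inequality gives
\[
\langle e^{\nu\cN}\rangle=Z^{-1}\Tr\bigl(\Phi(t_0)e^{-(\beta-t_0)H}\bigr)\le Z^{-1/p}\|\Phi(t_0)\|_p\le e^{\nu|\cC|/2}.
\]
The lemma follows from Markov's inequality.
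\end{proof}

\subsection{Proof of the stability criterion}

Call a block $B$ \emph{exposed} if, for some $m\ge1$, there is a connected set of $m$ bad blocks that comes within $m$ steps of $B$. By Lemma \ref{prob}, this has probability at most
\[
\pi(\nu)=\sum_{m\ge1}(2m+1)^d\,C^me^{-\nu m/2},
\]
which tends to $0$ as $\nu\to\infty$.

Suppose that neither $B$ nor $B'$ is exposed. Then both are good, and we claim that they have the same label. Let $\Gamma$ be a maximal connected set of bad blocks, and let $m=|\Gamma|$. Since any two blocks are within $L/2$ steps, $m<L/2$. So $\Gamma$ lies in a cube of $m^d$ blocks, and this cube contains neither $B$ nor $B'$. The complement of the cube is connected. Hence $B$ and $B'$ lie in the same component of the complement of $\Gamma$.

Take a path of blocks from $B$ to $B'$, and consider its steps between $\Gamma$ and a good block with label $+$. By Lemma \ref{top}, these are exactly the steps that enter or leave the union of the $+$ components of the complement of $\Gamma$. Their number is therefore even. Sum over $\Gamma$, and recall that adjacent good blocks have the same label. We find that the path enters or leaves the set of good blocks with label $+$ an even number of times. This proves the claim.

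Now let $x\in B$ and $y\in B'$. For $z\in\{0,\dots,\ell-1\}^d$ we have $x+z\in B^*$ and $y+z\in B'^*$. If neither block is exposed, Lemma \ref{label} shows that $s_{x+z}s_{y+z}=-1$ for at most $2\vartheta\ell^d$ values of $z$. By translation invariance, $\langle s_{x+z}s_{y+z}\rangle$ does not depend on $z$. Averaging over $z$ gives
\[
\langle s_xs_y\rangle\ge1-4\vartheta-4\pi(\nu).
\]
Choose $\nu$ with $\pi(\nu)\le\delta/8$. Then choose $\gamma$, $a$ and $\varepsilon$, in this order, so that $\vartheta\le\min(\delta,1)/8$ and the hypotheses of Lemmas \ref{free} and \ref{prob} hold. None of these choices depends on $\xi$ or $L$. \qed

\section{Phase diagram for the Falicov-Kimball regime}\label{diagram}

We first verify the Peierls condition in the settings of (R2) and (R3). The stability criterion then gives the first inequality in (\ref{order}). The second is derived in Section \ref{magn}.

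\subsection{Arbitrary coupling and flux}

Take $\xi=1$, and let $I(z)=1$ for $0<|z|\le2$ and $I(z)=0$ otherwise. Then $|\partial s|\le\cI(s)\le C(d)|\partial s|$. By (R1) and Lemma \ref{perim}, conditions (H1)--(H3) hold with a constant $C_0$ that depends only on $d$ and $U$. The stability criterion thus applies in the range stated in (R2).

\subsection{Weak coupling without flux}

Let $U\le U_1$. In this subsection constants depend only on $d$ and $U_1$. Put $\xi=\lceil1/u\rceil$, so that $1\le u\xi\le C$. By (\ref{Gxy}), $J_{xy}=J(x-y)$. We take
\[
I=J+j,\qquad j(z)=\xi^{-d-2}\,\mathbf 1(0<|z|\le2\xi).
\]
Condition (H3) is clear.

\paragraph{Condition (H2).}
Let $s=-1$ on the slab $0\le x_1<N/2$ and $s=+1$ elsewhere. Then $|\partial s|=2N^{d-1}$ and $\cJ(s)=N^{d-1}\sum_z|z_1|J(z)$. Lemma \ref{perim} gives $\sum_z|z_1|J(z)\le4u$. Hence $\sum_z|z|J(z)\le4du\le C/\xi$. The same bound is obvious for $j$.

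\paragraph{Condition (H1).}
In view of (R1), it suffices to bound the Ising energy of $j$ by $C\cJ(s)$. Let $\hat s$ be the unitary Fourier transform of $s$, with momenta $q\in(-\pi,\pi]^d$. The Ising energy of $j$ is
\[
\frac14\sum_q|\hat s(q)|^2\sum_zj(z)(1-\cos q\cdot z)\le C\sum_q|\hat s(q)|^2\min(u^2,|q|^2).
\]
Put $K_k=-2\sum_i\cos k_i$ and $E_k=(K_k^2+u^2)^{1/2}$. Insert $[K,Q]=-\frac12[K,s]$ in (\ref{phi}) and integrate over $\omega$. This gives $\cJ(s)=\sum_q\Pi(q)|\hat s(q)|^2$, where
\begin{equation}\label{Pi}
\Pi(q)=\frac{u^2}{8N^d}\sum_k\frac{v_k^2}{E_kE_{k+q}(E_k+E_{k+q})}
\end{equation}
and
\[
v_k=K_{k+q}-K_k=4\sum_i\sin\frac{q_i}2\,\sin\Bigl(k_i+\frac{q_i}2\Bigr).
\]
It remains to show that $\Pi(q)\ge C^{-1}\min(u^2,|q|^2)$ for $N\ge C\xi$. By symmetry we may assume that all $q_i\ge0$.

If some $q_i>\pi/3$, we bound the denominator in (\ref{Pi}) by a constant. The average of $v_k^2$ over $k$ is $8\sum_i\sin^2(q_i/2)\ge2$. Hence $\Pi(q)\ge u^2/C$.

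Otherwise we keep only those $k$ with $|K_k|\le u$ and $|k_i-\pi/2|\le\pi/6$ for all $i$. They form a fraction at least $u/C$ of all momenta. Indeed, if $k_2,\dots,k_d$ are within $1/(8d)$ of $\pi/2$, then the admissible $k_1$ include an interval of length $u/C$. For the momenta kept,
\[
v_k\ge\frac2\pi\sum_iq_i,\qquad E_k\le2u,\qquad E_{k+q}\le2u+v_k .
\]
So each of these terms of the sum in (\ref{Pi}) is at least
\[
\frac{v_k^2}{16u(u+v_k)^2}\ge\frac1{Cu}\min\Bigl(1,\frac{|q|^2}{u^2}\Bigr).
\]
This gives the required bound on $\Pi(q)$.

The Peierls condition thus holds at scale $\xi$, with $C_0$ independent of $U$. Since $\xi^{-2}\ge U^2/C$, the stability criterion applies in a region of the form (\ref{region}).

\subsection{The staggered magnetization}\label{magn}

Assume that $\langle s_xs_y\rangle\ge1-\delta'$ for all $x,y$. We must show that the electrons do not cancel the contribution of the ions to $\cM$. Put $m_x=\eta_x(c_x^\dagger c_x-\frac12)$, and denote spatial averages by a bar. All these operators commute, and $\cM=\frac14\bar s-\frac12\bar m$.

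Use a ground state of $H_0$ in the variational principle. Since $\|V\|\le\lambda N^d$, we get
\[
\langle H_0\rangle\le E(+)+N^d(2\lambda+T\log4).
\]
The kinetic energy of the electrons is at least $-\frac12\tr|K|\ge E(+)$. Hence the interaction energy satisfies $u\langle\overline{sm}\rangle\le2\lambda+T\log4$. By the Cauchy-Schwarz inequality, $|\overline{sm}-\bar s\,\bar m|\le\frac12(1-\bar s^2)^{1/2}$. Therefore
\[
\langle\cM^2\rangle\ge\frac{\langle\bar s^2\rangle}{16}-\frac{\langle\bar s\,\bar m\rangle}4
\ge\frac{1-\delta'}{16}-\frac{\sqrt{\delta'}}8-\frac{2\lambda+T\log4}{4u}.
\]
This is at least $\frac1{16}-\delta$ if $\delta'\le\delta$ and $\varepsilon$ are small enough. The proofs of (R2) and (R3) are complete. \qed

\subsection{Optimality of the scale $U^2$}

We prove (R4). The free energy of the electrons in a static configuration is
\[
F(s)=-T\tr\log\bigl(2\cosh(h(s)/2T)\bigr).
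\]
Let $F_0$ be the same expression with $K$ in place of $h(s)$. Recall that $\cosh(x/2T)=\prod_\omega(1+x^2/\omega^2)$, where $\omega=\pi T,3\pi T,\dots$. So (\ref{det}) gives $F(s)\ge F(+)$, as in \cite{KL}. The function $T\log\cosh(x/2T)$ is $\frac12$-Lipschitz, and hence
\[
F(s)\ge F_0-N^db_N,\qquad b_N=\frac1{2N^d}\sum_k(E_k-|K_k|).
\]
We have $E_k-|K_k|\le u^2/\max(u,|K_k|)$. The density of states of $K$ is bounded for $d\ge3$ and has a logarithmic singularity at $0$ for $d=2$. So $b=\lim_Nb_N$ is at most $CU^2\log(2/U)$ for $d\ge3$, and at most $CU^2\log^2(2/U)$ for $d=2$.

Suppose that the system is $\delta_0$-ordered. The operator $f_x^\dagger f_y+f_y^\dagger f_x$ anticommutes with $s_xs_z$ for any third site $z$. Both have norm $1$, so the squares of their expectations add up to at most $1$. Hence
\[
\langle V\rangle\ge-d\sqrt{2\delta_0}\,|t_+|N^d .
\]
Each variable $s_0s_x$ equals $-1$ with probability at most $\delta_0/2$. So the law of $s$ has entropy at most $\log2+N^dS_2(\delta_0/2)$, where $S_2$ is the binary entropy function. Measuring $s$ preserves $\langle H_0\rangle$ and does not decrease the entropy of the Gibbs state. Therefore
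\[
-T\log Z\ge F_0-N^d\bigl(b_N+d\sqrt{2\delta_0}\,|t_+|+TS_2(\delta_0/2)\bigr)-T\log2 .
\]

For an upper bound, put the electrons in the free Gibbs state of $K$. Their density is then $\frac12$ at every site, so the interaction has zero expectation in a product state. Put the ions either in the tracial state or in their own Fermi sea. The energy of the latter is $-\frac12|t_+|\tr|K|\le-\frac12|t_+|N^d$, because $\tr|K|\ge\tr K^2/\|K\|\ge N^d$. This gives
\[
-T\log Z\le F_0-N^d\max\bigl(T\log2,\tfrac12|t_+|\bigr).
\]
Comparing the two bounds and letting $N\to\infty$, we obtain
\[
\max\bigl(T\log2,\tfrac12|t_+|\bigr)\le b+d\sqrt{2\delta_0}\,|t_+|+TS_2(\delta_0/2).
\]
If $\delta_0$ is small enough, depending on $d$, this implies $|t_+|+T\le Cb$. \qed

\begin{thebibliography}{99}

\bibitem{AL} H.~Araki and E.~H.~Lieb, Entropy inequalities, Commun. Math. Phys. 18 (1970) 160.

\bibitem{BL} B.~Bollob\'as and I.~Leader, Edge-isoperimetric inequalities in the grid, Combinatorica 11 (1991) 299.

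\bibitem{BKU} C.~Borgs, R.~Koteck\'y and D.~Ueltschi, Low temperature phase diagrams for quantum perturbations of classical spin systems, Commun. Math. Phys. 181 (1996) 409.

\bibitem{BZ} A.~Bovier and M.~Zahradn\'ik, The low-temperature phase of Kac-Ising models, J. Stat. Phys. 87 (1997) 311.

\bibitem{CP} M.~Cassandro and E.~Presutti, Phase transitions in Ising systems with long but finite range interactions, Markov Process. Related Fields 2 (1996) 241.

\bibitem{Ch} N.~Chadha, T.~Wang, P.~A.~Nosov, M.~G.~Scheer and E.~Khalaf, Establishing N\'eel order in the square-lattice antiferromagnetic Heisenberg model: a bootstrap proof, arXiv:2611.03241.

\bibitem{DFF1} N.~Datta, R.~Fern\'andez and J.~Fr\"ohlich, Low-temperature phase diagrams of quantum lattice systems I, J. Stat. Phys. 84 (1996) 455.

\bibitem{DFF} N.~Datta, R.~Fern\'andez and J.~Fr\"ohlich, Effective Hamiltonians and phase diagrams for tight-binding models, J. Stat. Phys. 96 (1999) 545; arXiv:math-ph/9809007.

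\bibitem{DFFR} N.~Datta, R.~Fern\'andez, J.~Fr\"ohlich and L.~Rey-Bellet, Low-temperature phase diagrams of quantum lattice systems II, Helv. Phys. Acta 69 (1996) 752.

\bibitem{DG} J.~Derezi\'nski and C.~G\'erard, Asymptotic completeness in quantum field theory. Massive Pauli-Fierz Hamiltonians, Rev. Math. Phys. 11 (1999) 383.

\bibitem{vDV} P.~G.~J.~van Dongen and D.~Vollhardt, Exact mean-field Hamiltonian for fermionic lattice models in high dimensions, Phys. Rev. Lett. 65 (1990) 1663.

\bibitem{FL} J.~Fr\"ohlich and E.~H.~Lieb, Phase transitions in anisotropic lattice spin systems, Commun. Math. Phys. 60 (1978) 233.

\bibitem{KL} T.~Kennedy and E.~H.~Lieb, An itinerant electron model with crystalline or magnetic long range order, Physica A 138 (1986) 320.

\bibitem{KU} R.~Koteck\'y and D.~Ueltschi, Effective interactions due to quantum fluctuations, Commun. Math. Phys. 206 (1999) 289.

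\bibitem{LM} J.~L.~Lebowitz and N.~Macris, Long range order in the Falicov-Kimball model: extension of Kennedy-Lieb theorem, Rev. Math. Phys. 6 (1994) 927.

\bibitem{Lew} M.~Lewin, Geometric methods for nonlinear many-body quantum systems, J. Funct. Anal. 260 (2011) 3535.

\bibitem{Lieb} E.~H.~Lieb, Flux phase of the half-filled band, Phys. Rev. Lett. 73 (1994) 2158.

\bibitem{MM} A.~Messager and S.~Miracle-Sol\'e, Low temperature states in the Falicov-Kimball model, Rev. Math. Phys. 8 (1996) 271.

\bibitem{MS} A.~Mishra and A.~Senthilkumar, N\'eel order at strong coupling in the half-filled Hubbard model, arXiv:2612.23527.

\bibitem{Tim} \'A.~Tim\'ar, Boundary-connectivity via graph theory, Proc. Amer. Math. Soc. 141 (2013) 475.

\bibitem{YL} C.~Yin and A.~Lucas, Robust symmetry breaking in gapless quantum magnets, arXiv:2603.13212.

\end{thebibliography}

\end{document}
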